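\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\L}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{The motivic Serre invariant does not lift modulo $(\L-1)^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The motivic Serre invariant of Loeser and Sebag takes values in the Grothendieck ring of varieties modulo $\L-1$. In \cite{Ya}, Yasuda lifts it to an invariant modulo $(\L-1)^2$ with rational coefficients. We show that this cannot be continued: over every complete discretely valued field with perfect residue field, there is no additive $\L$-linear lift modulo $(\L-1)^3$. The obstruction is an explicit relation between classes of curves of genus one. Over an algebraically closed residue field of characteristic zero, we also construct a lift modulo $(\L-1)^2$ for which it suffices to invert $2$.
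\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field with perfect residue field $k$. When $k$ is finite, Serre \cite{Se} classified compact analytic manifolds over $K$ by counting balls modulo $|k|-1$. Loeser and Sebag \cite{LS} found the geometric form of this count. They attach to a smooth and proper $K$-variety $X$ its {\em motivic Serre invariant} $S(X)$, the class of the special fiber of a weak N\'eron model of $X$. It lies in the Grothendieck ring of $k$-varieties modulo $\L-1$, where $\L$ is the class of the affine line. This invariant measures the set of unramified points of $X$, and it is related to monodromy by a trace formula \cite{NS,Ni}. If $K$ has characteristic zero, it extends to a ring morphism on $K_0(\Var_K)$ \cite{Ni}.

Reduction modulo $\L-1$ forgets dimensions and weights, so one would like to know how much of it is necessary. Yasuda \cite{Ya} discovered that some of the lost information can be recovered. Assuming resolution of singularities and weak factorization for models, he lifted $S$ to an invariant modulo $(\L-1)^2$, after tensoring with $\Q$. This leaves open the question whether $S$ can be lifted modulo higher powers of $\L-1$.

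We prove that the answer is negative, for every $K$ (Theorem \ref{thm:main}). We do not assume that a lift is multiplicative, or that it is given by any kind of formula on a model. We only ask that it is additive and commutes with multiplication by $\L$. The reason for the failure is that there are smooth projective curves $C$ and $C'$ over $K$, with different Serre invariants, such that $[C]-[C']$ is annihilated by a polynomial in $\L$ with a zero of order exactly two at $\L=1$ (Theorem \ref{thm:relation}).

The relation between $C$ and $C'$ sharpens a relation between finite covers that is due to Ganz. It is presented by Becerra and Lupercio in Section 2 of \cite{BL}, where it is used to construct torsion in the Grothendieck ring. The polynomials in that relation vanish to order at least $26$ at $\L=1$, and factors $\L-1$ cannot simply be cancelled. We remove the excess factors geometrically, by replacing the tori in Ganz's argument by their anisotropic quotients. We then apply the result to a cover that combines an isogeny of elliptic curves with a ramified extension of $K$.

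\section{Preliminaries and notation}

\subsection{Grothendieck rings}
We denote by $R$ the valuation ring of $K$, and we fix a uniformizer $\pi$. A variety over a field is a separated scheme of finite type, and a curve is a variety of pure dimension one. Neither is required to be connected.

We write $\mathcal R_k$ for the Grothendieck ring $K_0(\Var_k)$. If $K$ has mixed characteristic then, as usual, we also identify the classes of varieties that are related by a universal homeomorphism; see \cite{CNS}. In all cases there is a ring morphism
\[
P\colon \mathcal R_k\to \Z[z],
\]
the virtual Poincar\'e polynomial, such that $P([Y])=\sum_i b_i(Y)z^i$ for every smooth and proper $k$-variety $Y$. Here $b_i(Y)$ is the $i$-th $\ell$-adic Betti number of $Y\times_k\bar k$. See Chapter 2 of \cite{CNS}; our convention differs from the one with alternating signs by the substitution $z\mapsto -z$. Since $P(\L)=z^2$, evaluation at $z=1$ defines a ring morphism
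\[
\beta\colon \mathcal R_k/(\L-1)\to \Z.
\]

For an integer $n\geq 0$ we set $[n]_t=(t^n-1)/(t-1)\in\Z[t]$, so that $[\P^{n-1}]=[n]_{\L}$.

\subsection{The motivic Serre invariant and its lifts}
Let $X$ be a smooth and proper $K$-variety. A {\em weak N\'eron model} of $X$ is a smooth separated $R$-scheme $\mathcal X$ of finite type, with generic fiber $X$, such that $\mathcal X(R')=X(K')$ for every finite unramified extension $K'$ of $K$ with valuation ring $R'$. Such models exist \cite[Chapter 3]{BLR}, and
\[
S(X)=[\mathcal X_k]\in \mathcal R_k/(\L-1)
\]
does not depend on the choice of $\mathcal X$ \cite{LS,Ni}. Any smooth and proper model of $X$ is a weak N\'eron model. If $X$ has no points over the maximal unramified extension $K^{ur}$, then $X$ is its own weak N\'eron model and $S(X)=0$.

\begin{defn}\label{def:lift}
Let $n\geq 1$. A {\em lift of order $n$} of the motivic Serre invariant is an additive map
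\[
\widetilde S\colon K_0(\Var_K)\to (\mathcal R_k\otimes\Q)/(\L-1)^n
\]
such that
\begin{enumerate}
\item[i.] $\widetilde S(\L\cdot a)=\L\cdot\widetilde S(a)$ for all $a\in K_0(\Var_K)$,
\item[ii.] $\widetilde S([X])\equiv S(X)$ modulo $\L-1$ for every smooth projective $K$-variety $X$.
\end{enumerate}
\end{defn}

Condition i holds for every ring morphism that sends $\L$ to $\L$. Some condition of this kind is needed to make the question meaningful, because any surjection of $\Q$-vector spaces has an additive section. A lift of order $n$ induces lifts of all smaller orders.

\subsection{The Burnside ring}
Let $G$ be a finite abelian group. The Burnside ring $B(G)$ is the Grothendieck ring of finite $G$-sets. It is a free abelian group on the classes $[G/H]$, where $H$ runs over the subgroups of $G$. The {\em mark} $m_H\colon B(G)\to\Z$ sends $[\Omega]$ to the number of fixed points $|\Omega^H|$. By a theorem of Burnside, an element of $B(G)$ is determined by its marks. For subgroups $H,H'$ of $G$ and $c\in B(H')$, we have
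\begin{equation}\label{eq:ind}
m_H(\Ind_{H'}^G c)=
\begin{cases}
[G:H']\,m_H(c)&\text{if }H\subseteq H',\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We apply marks and induction to polynomials coefficient by coefficient.

Let $U$ be a quasi-projective $K$-variety with a free action of $G$. For a quasi-projective $K$-variety or a finite set $Y$ with an action of $G$, we write $U\times^G Y$ for the quotient of $U\times Y$ by the diagonal action. We define an additive map
\[
\rho_U\colon B(G)[t]\to K_0(\Var_K),\qquad t^i[G/H]\mapsto \L^i[U/H].
\]
It sends a finite $G$-set $\Omega$ to $[U\times^G\Omega]$. The analogous map for the action of a subgroup $H$ on $U$ is $\rho_U\circ\Ind_H^G$.

\section{The obstruction}

We will construct two $G$-sets whose associated tori are equivariantly isomorphic. Computing the class of a twist of this torus in two ways gives a relation in $K_0(\Var_K)$. We then choose the twist so that the relation is visible to the Serre invariant.

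\subsection{Classes of twisted tori}
Let $G$ and $U$ be as above. A {\em partitioned $G$-set} is a finite $G$-set $\Omega$ with a partition into non-empty $G$-stable blocks $\Omega_1,\ldots,\Omega_r$. We attach to it the $K$-varieties
\[
T_\Omega=\prod_{i=1}^r \Gm^{\Omega_i}/\Gm\ \subseteq\ \P_\Omega=\prod_{i=1}^r\P(\A^{\Omega_i}),
\]
on which $G$ acts by permuting coordinates. The next result is a projective version of the computation of classes of quasi-split tori in \cite{Ro} and \cite[Lemma 2.2]{BL}.

\begin{prop}\label{prop:torus}
There is a unique element $c_\Omega\in B(G)[t]$ such that
\begin{equation}\label{eq:marks}
m_H(c_\Omega)=(t-1)^{-r}\prod_{O\in H\backslash\Omega}(t^{|O|}-1)
\end{equation}
for every subgroup $H$ of $G$. It satisfies $\rho_U(c_\Omega)=[U\times^G T_\Omega]$.
\end{prop}

\begin{proof}
Uniqueness follows from Burnside's theorem. For the rest, we argue by induction on $|\Omega|$, for all $G$ at once.

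Let $\mathcal J$ be the set of subsets of $\Omega$ that meet every block. Each $J\in\mathcal J$ is a partitioned $G_J$-set with $r$ blocks $J\cap\Omega_i$, where $G_J$ is the stabilizer of $J$. Choose a set $\mathcal J_0$ of representatives for the $G$-orbits in $\mathcal J\setminus\{\Omega\}$, and define
\[
c_\Omega=\prod_{i=1}^r[\,|\Omega_i|\,]_t\cdot[G/G]-\sum_{J\in\mathcal J_0}\Ind_{G_J}^G c_J.
\]

The points of $\P_\Omega$ whose set of non-zero coordinates is $J$ form a copy of $T_J$. Hence
\[
[U\times^G\P_\Omega]=[U\times^GT_\Omega]+\sum_{J\in\mathcal J_0}[U\times^{G_J}T_J].
\]
By Galois descent, each $U\times^G\A^{\Omega_i}$ is a vector bundle on $U/G$. The variety $U\times^G\P_\Omega$ is the fiber product of the associated projective bundles, so that its class is $\prod_i[\,|\Omega_i|\,]_{\L}\cdot[U/G]$. The induction hypothesis now gives $\rho_U(c_\Omega)=[U\times^GT_\Omega]$.

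It remains to compute the marks. Since $G$ is abelian, all translates of an $H$-stable subset $J$ are $H$-stable and isomorphic to $J$ as $H$-sets. By \eqref{eq:ind} and the induction hypothesis,
\[
m_H\Bigl(\sum_{J\in\mathcal J_0}\Ind_{G_J}^Gc_J\Bigr)
=\sum_{\substack{J\in\mathcal J\setminus\{\Omega\}\\ J\ H\text{-stable}}}(t-1)^{-r}\prod_{O\in H\backslash J}(t^{|O|}-1).
\]
An $H$-stable member of $\mathcal J$ amounts to a non-empty set of $H$-orbits in each block. Thus, if we add the term for $J=\Omega$ to the right hand side, we obtain
\[
\prod_{i=1}^r\frac{1}{t-1}\Bigl(\prod_{O\in H\backslash\Omega_i}\bigl(1+(t^{|O|}-1)\bigr)-1\Bigr)=\prod_{i=1}^r[\,|\Omega_i|\,]_t.
\]
This proves \eqref{eq:marks}.
\end{proof}

\subsection{A relation with a double zero}\label{sec:relation}
Fix distinct primes $p$ and $q$, both different from the characteristic of $k$. Set $D_p=(\F_p^2,+)$ and consider the $D_p$-sets
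\[
A_p=D_p\sqcup\{p\text{ fixed points}\},\qquad B_p=\bigsqcup_{\lambda}D_p/\lambda,
\]
where $\lambda$ runs over the $p+1$ lines in $D_p$. Define $D_q$, $A_q$ and $B_q$ in the same way. From now on, we take
\[
G=D_p\times D_q,\qquad
\Omega=(A_p\times A_q)\sqcup(B_p\times B_q),\qquad
\Omega'=(A_p\times B_q)\sqcup(B_p\times A_q).
\]
Both $\Omega$ and $\Omega'$ have $r=2(p+1)(q+1)$ orbits, and we partition them into their orbits. These $G$-sets and the following statement are due to Ganz; see \cite[Lemma 2.1]{BL}. We include a proof for completeness.

\begin{prop}\label{prop:lattice}
The $\Z[G]$-modules $\Z[\Omega]$ and $\Z[\Omega']$ are isomorphic.
\end{prop}

\begin{proof}
The primitive idempotents of $\Q[D_p]$ lie in $\Z[1/p][D_p]$. They give decompositions
\[
\Z[1/p][D_p]=\Lambda_0\oplus\bigoplus_\lambda\Lambda_\lambda,\qquad
\Z[1/p][D_p/\lambda]\cong\Lambda_0\oplus\Lambda_\lambda,
\]
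where $\Lambda_0$ corresponds to the trivial character and $\Lambda_\lambda$ to the characters with kernel $\lambda$. So $\Z[1/p][A_p]$ and $\Z[1/p][B_p]$ are both isomorphic to $\Lambda_0^{p+1}\oplus\bigoplus_\lambda\Lambda_\lambda$. Clearing denominators, we find equivariant maps $f\colon\Z[A_p]\to\Z[B_p]$ and $f'\colon\Z[B_p]\to\Z[A_p]$ whose compositions in both orders are multiplication by some power $p^a$. Likewise, we find $g\colon\Z[A_q]\to\Z[B_q]$ and $g'\colon\Z[B_q]\to\Z[A_q]$ whose compositions are $q^b$.

Choose integers $v,w$ such that $vp^a+wq^b=1$. Then the matrices
\[
\begin{pmatrix}1\otimes g& vf'\otimes 1\\ f\otimes1&-w\,(1\otimes g')\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}w\,(1\otimes g')& vf'\otimes 1\\ f\otimes1&-1\otimes g\end{pmatrix}
\]
define mutually inverse maps $\Z[\Omega]\to\Z[\Omega']$ and $\Z[\Omega']\to\Z[\Omega]$.
\end{proof}

We now set
\[
W(t)=\frac1{pq}\Bigl(\prod_{O\in G\backslash\Omega'}[\,|O|\,]_t-\prod_{O\in G\backslash\Omega}[\,|O|\,]_t\Bigr).
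\]

\begin{prop}\label{prop:relation}
The polynomial $W$ is monic and has integer coefficients. For every quasi-projective $K$-variety $U$ with a free action of $G$, we have
\[
W(\L)\bigl([U\times^G\Omega]-[U\times^G\Omega']\bigr)=0\qquad\text{in }K_0(\Var_K).
\]
\end{prop}

\begin{proof}
The character lattice of $T_\Omega$ consists of the elements of $\Z[\Omega]$ whose coefficients sum to zero on each orbit. This is the kernel of multiplication by $\sum_{\gamma\in G}\gamma$, so it only depends on the $\Z[G]$-module $\Z[\Omega]$. By Proposition \ref{prop:lattice}, the tori $T_\Omega$ and $T_{\Omega'}$ are equivariantly isomorphic. Proposition \ref{prop:torus} then yields
\begin{equation}\label{eq:same}
\rho_U(c_{\Omega'}-c_\Omega)=0.
\end{equation}

Set $\delta=[\Omega]-[\Omega']\in B(G)$. The marks of $[A_p]-[B_p]$ at the trivial subgroup, at a line and at $D_p$ are $0$, $0$ and $p$, respectively. Every subgroup of $G$ has the form $H=H_p\times H_q$, and
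\[
m_H(\delta)=m_{H_p}([A_p]-[B_p])\cdot m_{H_q}([A_q]-[B_q]).
\]
Thus $m_G(\delta)=pq$, and all other marks of $\delta$ vanish. In particular, $\Omega$ and $\Omega'$ are isomorphic as $H$-sets for every proper subgroup $H$. They have the same number of blocks, so \eqref{eq:marks} shows that $m_H(c_{\Omega'}-c_\Omega)=0$ for these $H$. The same formula gives $m_G(c_{\Omega'}-c_\Omega)=pq\,W(t)$. Comparing marks, we find
\[
c_{\Omega'}-c_\Omega=W(t)\,\delta\qquad\text{in }B(G)[t]\otimes\Q.
\]
The free orbit occurs in $\delta$ with coefficient $1$. Therefore $W\in\Z[t]$, and the equality holds in $B(G)[t]$. Together with \eqref{eq:same}, this proves the relation.

Finally, $\Omega$ and $\Omega'$ have the same cardinality $N$, the set $\Omega$ has $pq$ fixed points, and $\Omega'$ has none. Hence the leading term of
\[
pq\,(t-1)^rW(t)=\prod_{O\in G\backslash\Omega'}(t^{|O|}-1)-\prod_{O\in G\backslash\Omega}(t^{|O|}-1)
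\]
is $pq\,t^{N-1}$, and $W$ is monic.
\end{proof}

Multiplying this relation by $(\L-1)^r$ gives back the relation of Ganz, as stated in \cite[Proposition 2.3]{BL}.

\begin{prop}\label{prop:order}
The polynomial $W$ has a zero of order exactly two at $t=1$.
\end{prop}

\begin{proof}
For a function $\varphi$ on the positive integers, put
\[
\Delta(\varphi)=\sum_{O\in G\backslash\Omega}\varphi(|O|)-\sum_{O\in G\backslash\Omega'}\varphi(|O|).
\]
The $G$-orbits in the product of a $D_p$-set and a $D_q$-set are products of orbits. So, for every real number $j$,
\[
\Delta(n^j)=d_p(j)\,d_q(j),\qquad d_p(j)=p^{2j}+p-(p+1)p^j=(p^j-1)(p^j-p).
\]
This function of $j$ has a double zero at $j=0$ and vanishes at $j=1$. It follows that
\[
\Delta(1)=\Delta(\log n)=\Delta(n)=0,\qquad \Delta(n^2)=d_p(2)\,d_q(2)>0.
\]
Now substitute $t=e^{2s}$. Then $[n]_t=e^{(n-1)s}\sinh(ns)/\sinh(s)$, and
\[
\log\,[n]_t=\log n+(n-1)s+\frac{n^2-1}{6}s^2+O(s^4).
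\]
Consequently,
\[
\log\frac{\prod_{O\in G\backslash\Omega}[\,|O|\,]_t}{\prod_{O\in G\backslash\Omega'}[\,|O|\,]_t}=\frac{d_p(2)\,d_q(2)}{6}s^2+O(s^4).
\]
Both products are non-zero at $t=1$, so their difference vanishes there to order exactly two.
\end{proof}

\subsection{Curves of genus one}
Choose an elliptic curve $\mathcal E$ over $R$. For instance, one can take $y^2=x^3-x$ if the characteristic of $k$ is not $2$, and $y^2+y=x^3$ otherwise. The group schemes $\mathcal E[pq]$ and $\mu_{pq}$ are finite and \'etale over $R$. Let $F$ be a finite unramified extension of $K$ over which both become constant. We denote its valuation ring by $R_F$ and its residue field by $\kappa$.

Let $\Gamma\subseteq\mathcal E(R_F)$ be a cyclic subgroup of order $pq$. The extension $F'=F(\pi^{1/pq})$ of $F$ is totally ramified and Galois, with cyclic group $I$ of order $pq$. We fix an isomorphism $G\cong\Gamma\times I$, and we consider the $K$-variety
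\[
U=\mathcal E_F\times_F\operatorname{Spec}F'.
\]
The group $\Gamma$ acts on the first factor by translation, and $I$ acts on the second factor. This makes $U$ a $G$-torsor over $\mathcal E_F/\Gamma$. For every subgroup $H$ of $G$, the quotient $U/H$ is a smooth projective curve over $K$.

\begin{prop}\label{prop:serre}
We have $\beta(S(U/H))=4[\kappa:k]$ if $H$ contains $I$, and $S(U/H)=0$ otherwise.
\end{prop}

\begin{proof}
If $H$ contains $I$, then $H=\Gamma'\times I$ for a subgroup $\Gamma'$ of $\Gamma$, and $U/H=\mathcal E_F/\Gamma'$. The scheme $\mathcal E_{R_F}/\Gamma'$ is smooth and proper over $R$, because $R_F$ is finite and \'etale over $R$. Its special fiber becomes a disjoint union of $[\kappa:k]$ elliptic curves over $\bar k$. So the sum of its Betti numbers is $4[\kappa:k]$.

For the second assertion, let $y$ be a $K^{ur}$-point of the $K$-variety $\mathcal E_F/\Gamma$. It determines a $K$-embedding $F\to K^{ur}$. The fiber of $U$ over $y$ is the product of a $\Gamma$-torsor and an $I$-torsor over $K^{ur}$. The $\Gamma$-torsor is trivial. Indeed, $y$ extends to the valuation ring of $K^{ur}$, which is strictly henselian, and $\mathcal E_{R_F}\to\mathcal E_{R_F}/\Gamma$ is finite and \'etale. The $I$-torsor is the spectrum of the field $K^{ur}(\pi^{1/pq})$.

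It follows that the absolute Galois group of $K^{ur}$ acts on the geometric fiber $G/H$ of $U/H$ over $y$ through a surjection onto $I\subseteq G$. If $H$ does not contain $I$, this action has no fixed points. Then $U/H$ has no $K^{ur}$-points, and $S(U/H)=0$.
\end{proof}

\begin{thm}\label{thm:relation}
There exist smooth projective curves $C$ and $C'$ over $K$, and a monic polynomial $Q\in\Z[t]$ with $Q(1)\neq0$, such that
\[
Q(\L)\,(\L-1)^2\,([C]-[C'])=0\quad\text{in }K_0(\Var_K)
\qquad\text{and}\qquad
\beta(S(C))\neq\beta(S(C')).
\]
\end{thm}

\begin{proof}
Take $C=U\times^G\Omega$, $C'=U\times^G\Omega'$ and $Q=W/(t-1)^2$. The relation and the properties of $Q$ follow from Propositions \ref{prop:relation} and \ref{prop:order}.

By Proposition \ref{prop:serre}, the integer $\beta(S(C))$ is $4[\kappa:k]$ times the number of $G$-orbits in $\Omega$ on which $I$ acts trivially, and similarly for $C'$. We have $I=I_p\times I_q$ for lines $I_p\subseteq D_p$ and $I_q\subseteq D_q$. The line $I_p$ acts trivially on exactly $p$ orbits of $A_p$ and on exactly one orbit of $B_p$, and likewise for $q$. So there are $pq+1$ such orbits in $\Omega$ and $p+q$ in $\Omega'$. We obtain
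\[
\beta(S(C))-\beta(S(C'))=4[\kappa:k](p-1)(q-1)\neq0.\qedhere
\]
\end{proof}

\subsection{Non-existence of lifts}

\begin{thm}\label{thm:main}
Let $K$ be a complete discretely valued field with perfect residue field. Then the motivic Serre invariant has no lift of order $n$, for any $n\geq3$.
\end{thm}

\begin{proof}
It is enough to treat $n=3$. Suppose that $\widetilde S$ is a lift of order $3$. The virtual Poincar\'e polynomial induces a ring morphism
\[
(\mathcal R_k\otimes\Q)/(\L-1)^3\to\Q[z]/(z-1)^3,\qquad \L\mapsto z^2.
\]
Let $C$, $C'$ and $Q$ be as in Theorem \ref{thm:relation}, and let $a(z)$ be the image of $\widetilde S([C]-[C'])$ under this morphism. Additivity and condition i of Definition \ref{def:lift} give
\[
Q(z^2)\,(z+1)^2\,a(z)\,(z-1)^2=0\qquad\text{in }\Q[z]/(z-1)^3.
\]
By condition ii, we have $a(1)=\beta(S(C))-\beta(S(C'))\neq0$. Thus $Q(z^2)$, $z+1$ and $a(z)$ are all units in the local ring $\Q[z]/(z-1)^3$. It follows that $(z-1)^2=0$ in this ring, which is false.
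\end{proof}

\section{On lifts of order two}

Yasuda's lift has rational coefficients. In this section we give another construction of a lift of order two, in which only $2$ is inverted. It shows directly that the bound in Theorem \ref{thm:main} is sharp.

\begin{thm}\label{thm:two}
Assume that $k$ is algebraically closed of characteristic zero, so that $K\cong k((\pi))$. Then there is a ring morphism
\[
K_0(\Var_K)\to \mathcal A:=K_0(\Var_k)[1/2]/(\L-1)^2
\]
that sends $\L$ to $\L$ and whose value on every smooth projective $K$-variety $X$ is congruent to $S(X)$ modulo $\L-1$.
\end{thm}

\begin{proof}
In the ring $\mathcal A$, put $\varepsilon=(\L-1)/2$ and $u=1+\varepsilon$. Then $\varepsilon^2=0$, and
\begin{equation}\label{eq:proj}
[n]_{\L}=n+n(n-1)\varepsilon=n\,u^{n-1}\qquad\text{for all }n\geq0.
\end{equation}
Let $Y$ be a smooth projective $k$-variety with an action of a finite cyclic group $\mu$. We define
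\[
\Fix(Y)=\sum_M[M]\,u^{\operatorname{codim}(M,Y)}\in\mathcal A,
\]
where $M$ runs over the connected components of the fixed locus $Y^\mu$. This expression is additive on disjoint unions and multiplicative on products.

First, we check the blow-up relation. Let $Z\subseteq Y$ be a smooth invariant closed subvariety of codimension $c\geq1$, with normal bundle $N$. Let $\widetilde Y$ be the blow-up of $Y$ along $Z$, and let $E=\P(N)$ be the exceptional divisor. Consider a component $M_0$ of $Z^\mu$, of codimension $d$ in $Z$. Decompose $N|_{M_0}$ into eigenbundles $N_\chi$ of ranks $c_\chi$, and write $e$ for the rank of the invariant part.

The components of $E^\mu$ over $M_0$ are the non-empty bundles $\P(N_\chi)$, and $\P(N_\chi)$ has codimension $d+c-c_\chi$ in $E$. By \eqref{eq:proj}, their contribution to $\Fix(E)$ is
\begin{equation}\label{eq:bundle}
[M_0]\,u^d\sum_\chi[c_\chi]_{\L}\,u^{c-c_\chi}=[M_0]\,u^d\,c\,u^{c-1}=[M_0]\,u^d\,[c]_{\L}.
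\end{equation}
The component of $Y^\mu$ that contains $M_0$ has codimension $d+c-e$. In its strict transform, $M_0$ is replaced by a $\P^{e-1}$-bundle over $M_0$; if $e=0$, the component disappears. In addition, each non-empty $\P(N_\chi)$ with $\chi\neq1$ is a component of $\widetilde Y^\mu$, of codimension $d+c-c_\chi+1$. So the contribution of $M_0$ to $\Fix(\widetilde Y)-\Fix(Y)$ is
\begin{align*}
[M_0]\,u^d\bigl(e\,u^{c-1}-u^{c-e}+(c-e)u^c\bigr)
&=[M_0]\,u^d\bigl(c-1+c(c-1)\varepsilon\bigr)\\
&=[M_0]\,u^d\bigl([c]_{\L}-1\bigr).
\end{align*}
Summing over $M_0$, we obtain $\Fix(\widetilde Y)-\Fix(Y)=\Fix(E)-\Fix(Z)$.

The Grothendieck group of quasi-projective $\mu$-varieties, defined by the scissor relations, is presented by the smooth projective $\mu$-varieties and the blow-up relations \cite[Section 7]{Bi}. Hence $\Fix$ extends to a ring morphism on this Grothendieck ring. Modulo $\L-1$ it is given by $[Y]\mapsto[Y^\mu]$ for all $Y$, because both maps are additive and they agree on generators.

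The computation \eqref{eq:bundle} also shows that $\Fix(\P(V))=[\dim V]_{\L}$ for every linear representation $V$ of $\mu$. Since $[V]=[\P(V\oplus k)]-[\P(V)]$, we get $\Fix(V)=\L^{\dim V}$. Letting $\mu$ run over the groups $\mu_n$, we therefore obtain a ring morphism
\[
\Fix\colon K_0^{\hat\mu}(\Var_k)\to\mathcal A
\]
on the equivariant Grothendieck ring, in which linear actions are identified with trivial ones.

Finally, we use the motivic volume $\Vol\colon K_0(\Var_K)\to K_0^{\hat\mu}(\Var_k)$ of \cite[Section 3]{NSh}. It is a ring morphism that sends $\L$ to $\L$ and has the following property. Let $X$ be smooth and projective over $K$, and let $\mathcal X$ be a regular proper model whose special fiber $\sum_iN_iE_i$ has strict normal crossings. Then
\[
\Vol([X])=\sum_{J\neq\emptyset}(1-\L)^{|J|-1}[\widetilde E_J^{o}],
\]
where $\widetilde E_J^o$ is a torsor under $\mu_{\gcd(N_i,\,i\in J)}$ over $E_J^o=\bigcap_{i\in J}E_i\setminus\bigcup_{i\notin J}E_i$. Such a torsor has no fixed points unless the group is trivial. It follows that
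\[
\Fix(\Vol([X]))\equiv\sum_{N_i=1}[E_i^o]\pmod{\L-1}.
\]
The right hand side is the class of the special fiber of the smooth locus of $\mathcal X$ over $R$, which is a weak N\'eron model of $X$ \cite[Section 3.1]{BLR}. So $\Fix\circ\Vol$ has the required properties.
\end{proof}

\section{Further comments}

The polynomial $Q(t)(t-1)^2$ in Theorem \ref{thm:relation} is monic, so its value at $\L$ is a unit in the dimensional completion of $K_0(\Var_K)[\L^{-1}]$. Thus $C$ and $C'$ have the same class in this completion, although their Serre invariants differ. The motivic Serre invariant of a smooth projective variety is therefore not determined by its class in the completed Grothendieck ring.

It is essential that we evaluate the Poincar\'e polynomial at $z=1$. At $z=-1$ we would obtain the Euler characteristic, which vanishes on both $S(C)$ and $S(C')$. This is no accident. When $k$ is algebraically closed of characteristic zero, the trace formula of \cite{NS,Ni} expresses the Euler characteristic of $S(X)$ as the alternating trace of monodromy on the cohomology of $X$. Keeping track of the cohomological degrees then refines this number to a polynomial. Theorem \ref{thm:main} shows that the Serre invariant itself has no such graded refinement.

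We do not know whether the denominator $2$ in Theorem \ref{thm:two} can be removed.

\end{document}
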